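\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title{Rack quantization of generalized Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dherin and Wagemann quantized the dual of a Leibniz algebra by a bilinear product under
which the exponential functions form a rack acting on all functions. They asked for
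the same on nonlinear generalized Poisson manifolds. The first part of this paper determines
exactly when such a product exists and describes all of them by an explicit formula. The
essential condition is that the bracket be formally linearizable along a certain cone.

The second part shows that this condition holds for all brackets with a given Lie algebra $\g$
of Hamiltonian vector fields if and only if $\g$ is semisimple. If $\g$ is neither
semisimple nor abelian, some bracket cannot be quantized even when the action of the
exponentials is not prescribed. The smallest such example lives on $\R^3$.
\end{abstract}

\section*{Introduction}

This paper answers a question which Dherin and Wagemann raise after the main theorem of
\cite{DW}: does the rack quantization of the dual of a Leibniz algebra carry over to
nonlinear generalized Poisson manifolds? We find the exact range in which it does.

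A (left) Leibniz algebra $\h$ is a vector space with a bilinear bracket for which each
$\ad_X=[X,-]$ is a derivation. Such algebras integrate into racks, the basic example being the
operation $X\rhd Y=e^{\ad_X}(Y)$ of Bass and Kinyon \cite{FenRou,Kin}. If $\h$ is real and
finite dimensional, the smooth functions on $\h^*$ carry the bracket
\begin{equation}\label{linear}
\{f,g\}(\xi)\,=\,\langle\xi,[df(0),dg(\xi)]\rangle .
\end{equation}
Theorem 4.12 of \cite{DW} deforms the product $f(0)g$ in the direction of this bracket into a
bilinear product $\rhd$. In the normalization of Alexandre, Bordemann, Rivi\`ere and Wagemann
\cite{ABRW}, it satisfies
\begin{equation}\label{DWformulas}
e^X\rhd e^Y\,=\,e^{\exp(\hbar\,\ad_X)Y},\qquad e^X\rhd g\,=\,\exp(\hbar H_X)\,g
\qquad(X,Y\in\h),
\end{equation}
where $H_f=\{f,-\}$. The exponentials therefore form a rack, and this rack acts on all
functions.

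Following \cite{DW}, a {\it generalized Poisson manifold} is a manifold $M$ with a bilinear bracket
on $C^\infty(M)$ such that every $H_f$ is a vector field. The question of \cite{DW} is whether
a bracket with properties like those of (\ref{linear}) always gives rise to a rack of exponential
functions acting on $C^\infty(M)$. If no bilinear product is required, the Bass--Kinyon formula
answers this at once (Lemma \ref{Bass}). We therefore ask for a bilinear product, as in
Theorem 4.12.

No definition of exponential functions on a manifold is given in \cite{DW}, so we have to
supply one. We take the functions $e^S$, where $S$ runs through any linear space $\cS$ of functions
which separates points and tangent vectors. A {\it quantum rack} is a continuous bilinear
deformation in which these functions form a rack and act as in (\ref{DWformulas})
(Definition \ref{quantum_rack}).

The first part of the paper (Sections 1 and 2) classifies quantum racks. Call $M$ a
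{\it Leibniz--Poisson manifold} if the bracket satisfies the Leibniz identity and $H_f$ depends only on
the differential of $f$ at a point $o$. The $H_f$ then form a finite dimensional Lie
algebra $\g$, the {\it Hamiltonian algebra}. We attach to $M$ a cone $Z\subset\g^*$, which is all
of $\g^*$ if, for instance, $\g$ acts locally freely at some point. A {\it linearization along $Z$} is an
equivariant formal embedding of $Z$ into $M$ at $o$ with prescribed tangent map. We write it as a
homomorphism $\psi=\sum\psi_k$ from $C^\infty(M)$ to the formal functions on $Z$. With $\rho$ denoting
symmetrized composition of vector fields, the main result reads:

\medskip
\noindent{\bf Theorem \ref{main}}\quad{\it Let $M$ be any generalized Poisson manifold.
\begin{enumerate}
\item $M$ admits a quantum rack if and only if it is a Leibniz--Poisson manifold and has a
linearization along $Z$.
\item Each linearization $\psi$ along $Z$ defines a quantum rack by
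$$f\rhd_\psi g\,=\,\sum_{k\geq0}\hbar^k\rho(\psi_k(f))\,g,\qquad
\cS_\psi\,=\,\{S\,|\,\psi(S)=H_S\}.$$
\item For each quantum rack $(\rhd,\cS)$, there is a unique $\psi$ with $\rhd=\rhd_\psi$ and
$\cS\subset\cS_\psi$.
\end{enumerate}}
\medskip

For $M=\h^*$ and the obvious $\psi$, this is the product of \cite{DW}. The theorem also quantizes
every Leibniz--Poisson manifold with semisimple Hamiltonian algebra, and it quantizes brackets which are not
even formally linearizable.

The second part (Section 3) shows that there is no analogue of Kontsevich's theorem \cite{Kon}
here, and that this is not caused by the formula we impose on the action. In a
{\it weak quantum rack}, we only ask for some rack of functions, containing elements
$e^S+O(\hbar)$, which acts on all functions in some way. It is {\it multiplicative} if these elements act
by algebra automorphisms.

\medskip
\noindent{\bf Theorem \ref{dichotomy}}\quad{\it Let $\g$ be a finite dimensional real Lie algebra, and
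consider all Leibniz--Poisson manifolds with Hamiltonian algebra $\g$.
\begin{enumerate}
\item They all admit a quantum rack if and only if they all admit a multiplicative weak quantum rack,
and this happens if and only if $\g$ is semisimple.
\item They all admit a weak quantum rack if and only if $\g$ is semisimple or abelian.
\end{enumerate}}
\medskip

For example, the Leibniz--Poisson bracket on $\R^3$ given by
\begin{equation}\label{R3}
\{f,g\}\,=\,\partial_xf(0)\,\big(y\,\partial_y+(2z+y^2)\,\partial_z\big)g\,-\,\partial_yf(0)\,y\,\partial_xg
\end{equation}
has no weak quantum rack. Deleting the term $y^2$ turns it into a bracket of the form (\ref{linear}).

To our knowledge, earlier work on rack star products treats linear brackets only. The closest is
\cite{ABRW}, where the product of \cite{DW} is rewritten using the symmetrization map and placed in a
deformation theory of rack bialgebras. Our formula for $\rhd_\psi$ is modelled on theirs.
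Uchino \cite{Uch} and Lu \cite{Lu} study a different quantization, by associative dialgebras.
The cohomological argument in Section \ref{semisimple_section} is the one used by Hermann \cite{Her} and by
Guillemin and Sternberg \cite{GuiSte} to linearize semisimple Lie algebras of vector fields. Our first
obstruction is analogous to the Atiyah class which obstructs equivariant Poincar\'e--Birkhoff--Witt
maps, see \cite{LauVog}.

\section{Preliminaries on generalized Poisson manifolds}

\subsection{Functions and brackets}

Manifolds are Hausdorff and second countable. We put $A=C^\infty(M,\R)$, with its Fr\'echet topology.
Once a point $o\in M$ is fixed, $\m$ is the ideal of functions vanishing at $o$, so that $\m^{k+1}$
consists of the functions with zero $k$-jet at $o$. We use three classical facts.
\begin{itemize}
\item Every homomorphism of unital algebras $A\to\R$ is the evaluation at a point.
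\item (Borel) Every formal power series is the Taylor series at $o$ of an element of $A$.
\item (Nachbin \cite{Nac}) A unital subalgebra of $A$ is dense if it separates points and its
differentials span every cotangent space.
\end{itemize}

\begin{defi}
A {\it space of phases} is a linear subspace $\cS\subset A$ which separates points and whose
differentials span every cotangent space.
\end{defi}

For a space of phases $\cS$, let $P$ be the span of the products $S_1\cdots S_k$ with $k\geq1$ and
$S_i\in\cS$. By Nachbin's theorem, both $\R+P$ and the span of the $e^S$, $S\in\cS$, are dense in $A$. If
$\cS\subset\m$, it follows that $P$ is dense in $\m$. In this case we also have $\m=\cS+\m^2$.

\begin{defi}
A generalized Poisson manifold is a {\it Leibniz--Poisson manifold} with base point $o$ if $H_f$ depends
only on $df(o)$ and the Leibniz identity holds:
\begin{equation}\label{Leibniz}
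[H_f,H_g]\,=\,H_{\{f,g\}}\qquad(f,g\in A).
\end{equation}
Its {\it Hamiltonian algebra} is the finite dimensional Lie algebra $\g=\{H_f\,|\,f\in A\}$.
\end{defi}

Every $X\in\g$ vanishes at $o$. Otherwise each covector at $o$ would be of the form $d(Xg)(o)$ with
$g\in\m^2$, and $H_{Xg}=[X,H_g]=0$ would give $\g=0$. Thus $\g$ preserves each $\m^k$. The
cotangent space $\h=T_o^*M$ becomes a Leibniz algebra with quotient $\g$.

Conversely, let a Lie algebra act on $M$ by vector fields vanishing at $o$, and let $\mu$ be an
equivariant linear map from $T_o^*M$ to this Lie algebra. Then $H_f=\mu(df(o))$ satisfies
(\ref{Leibniz}). One example is a semisimple Lie group acting on itself by conjugation, with $\mu$ given by
the Killing form. Another is (\ref{linear}). In particular, (\ref{linear}) does satisfy the Leibniz identity,
contrary to a statement in Section 4.1 of \cite{DW}.

\subsection{Racks of exponential functions}

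A {\it rack} is a set $U$ with an operation $\rhd$ whose left translations are bijective and satisfy
$u\rhd(v\rhd w)=(u\rhd v)\rhd(u\rhd w)$. An {\it action} of $U$ on a set is a family of bijections $L_u$
of this set with $L_uL_v=L_{u\rhd v}L_u$. All linear operations on $A$ are extended
$\R[[\hbar]]$-linearly to $A[[\hbar]]$. For a linear subspace $\cS\subset A$, we put
$$U_\cS\,=\,\{e^S\,|\,S\in\cS[[\hbar]]\}.$$
Note that $e^S$ determines $S$. The following lemma is the Bass--Kinyon construction.

\begin{lem}\label{Bass}
Suppose that (\ref{Leibniz}) holds and that $\{\cS,\cS\}\subset\cS$. Then $L_{e^S}=\exp(\hbar H_S)$ maps
$e^T$ to $e^{\exp(\hbar H_S)T}$. These operators make $U_\cS$ a rack acting on $A[[\hbar]]$.
\end{lem}

\begin{proof}
The first claim is the chain rule. The operator $\exp(\hbar H_S)$ is a bijection of $A[[\hbar]]$ and of
$\cS[[\hbar]]$. By (\ref{Leibniz}),
$$H_{\exp(\hbar H_S)T}\,=\,\exp(\hbar H_S)\circ H_T\circ\exp(-\hbar H_S).$$
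Exponentiating gives the identity of an action, and its restriction to $U_\cS$ is self-distributivity.
\end{proof}

A {\it formal product} is a series $f\rhd g=\sum_{r\geq0}\hbar^rB_r(f,g)$ in which the $B_r:A\times A\to A$
are bilinear and continuous. We do not assume that they are differential operators. We write
$B_r(f)=B_r(f,-)$ and $L_f=f\rhd-$.

\begin{defi}\label{quantum_rack}
A {\it quantum rack} on a generalized Poisson manifold is a formal product $\rhd$ with
$B_1=\{\,,\,\}$, together with a space of phases $\cS$, such that
\begin{enumerate}
\item $U_\cS$ is a rack under $\rhd$, and $\rhd$ is an action of this rack on $A[[\hbar]]$,
\item $e^S\rhd g=\exp(\hbar H_S)g$ for all $S\in\cS[[\hbar]]$ and all $g\in A[[\hbar]]$.
\end{enumerate}
\end{defi}

\subsection{The characteristic cone}

For vector fields $X_1,\ldots,X_k$, we define the differential operator
$$\rho(X_1\cdots X_k)\,=\,\frac1{k!}\sum_{\pi}X_{\pi(1)}\circ\cdots\circ X_{\pi(k)},$$
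where $\pi$ runs through the permutations. On a Leibniz--Poisson manifold, this is a linear map on the
symmetric algebra $\Sym(\g)$, and $\rho(X\cdot a)=[X,\rho(a)]$ for $X\in\g$. Put
$$I_k\,=\,\{a\in\Sym^k(\g)\,|\,\rho(ab)=0\mbox{ for all }b\in\Sym(\g)\},\qquad R_k\,=\,\Sym^k(\g)/I_k .$$
Then $I=\bigoplus I_k$ is a $\g$-invariant graded ideal, and $\rho$ descends to $R=\bigoplus R_k$. We have
$R_0=\R$ and $R_1=\g$. The {\it characteristic cone} is the subscheme $Z={\rm Spec}(R)$ of $\g^*$. We write
$\widehat R=\prod R_k$ for its algebra of formal functions at the vertex.

\begin{defi}
A {\it linearization along $Z$} is a homomorphism of unital algebras $\psi=\sum_k\psi_k:A\to\widehat R$ such that
$$\psi_0(f)=f(o),\qquad\psi_1(f)=H_f,\qquad\psi(Xf)=X\cdot\psi(f)\qquad(f\in A,\ X\in\g).$$
\end{defi}

Since $\psi$ maps $\m^k$ into degrees $\geq k$, the component $\psi_k(f)$ depends only on the $k$-jet of $f$ at $o$.
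Thus $\psi$ is determined by the images of $n=\dim M$ functions forming coordinates at $o$.

Let $J:T^*M\to\g^*$ be the moment map, $\langle J(p),X\rangle=\langle p,X\rangle$, and let
$R^{\rm cl}=J^*\Sym(\g)$ be the graded algebra of functions on $T^*M$ pulled back by it. For
$a\in\Sym^k(\g)$, the symbol of order $k$ of $\rho(a)$ is $J^*a$. Hence $R^{\rm cl}$ is a quotient of $R$.
If $J$ has Zariski dense image, for example if $\g$ acts locally freely at some point, then
$R=R^{\rm cl}=\Sym(\g)$ and $Z=\g^*$.

\section{Quantizing a generalized Poisson manifold}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $M$ be any generalized Poisson manifold.
\begin{enumerate}
\item $M$ admits a quantum rack if and only if it is a Leibniz--Poisson manifold and has a
linearization along $Z$.
\item Each linearization $\psi$ along $Z$ defines a quantum rack by
$$f\rhd_\psi g\,=\,\sum_{k\geq0}\hbar^k\rho(\psi_k(f))\,g,\qquad
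\cS_\psi\,=\,\{S\in A\,|\,\psi(S)=H_S\}.$$
\item For each quantum rack $(\rhd,\cS)$, there is a unique $\psi$ with $\rhd=\rhd_\psi$ and
$\cS\subset\cS_\psi$.
\end{enumerate}
\end{theo}

\begin{proof}
We first prove (2). The coefficients of $\rhd_\psi$ are continuous, and the first two are $f(o)g$ and
$\{f,g\}$. The space $\cS_\psi$ lies in $\m$. It is stable under $\g$, since
$\psi(XS)=[X,H_S]=H_{XS}$ for $S\in\cS_\psi$.

Let us check that $\cS_\psi$ is a space of phases. It contains all functions which vanish near $o$. These
separate points and give all covectors at the points other than $o$. Now let $f\in\m$. The map
$\psi_k:\m^k\to R_k$ is onto, because $\psi_k(g_1\cdots g_k)=H_{g_1}\cdots H_{g_k}$ for $g_i\in\m$. So we can
choose $f_k\in\m^k$ for $k=2,3,\ldots$ in turn such that $\psi_k(f+f_2+\cdots+f_k)=0$. By Borel's theorem,
there is a function $S$ with Taylor series $f+f_2+f_3+\cdots$. It lies in $\cS_\psi$ and has $dS(o)=df(o)$.

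For $S\in\cS_\psi[[\hbar]]$, we have $e^S\equiv\sum_{j\leq k}S^j/j!$ modulo $\m^{k+1}[[\hbar]]$. Hence
$\psi_k(e^S)=H_S^k/k!$, and therefore $L_{e^S}=\exp(\hbar H_S)$. Lemma \ref{Bass} completes the proof of (2).

It remains to start from a quantum rack $(\rhd,\cS)$, to show that $M$ is a Leibniz--Poisson
manifold, and to construct $\psi$. This will prove (1) and (3).

\smallskip
{\it Step 1: the base point.} For $S\in\cS$, the curve $t\mapsto e^{tS}$ is smooth in $A$, and
$B_r(e^{tS})=t^rH_S^r/r!$. We differentiate $k$ times at $t=0$ and polarize:
\begin{equation}\label{monomials}
B_r(T_1\cdots T_k)\,=\,\delta_{rk}\,\rho(H_{T_1}\cdots H_{T_k})\qquad(k\geq0,\ T_i\in\cS).
\end{equation}
Fix any $m\in M$. The continuous functional $f\mapsto B_0(f,1)(m)$ sends $1$ to $1$ and vanishes on $P$. It
is thus multiplicative on the dense subalgebra $\R+P$, and hence on $A$. So it is the evaluation at a point $o$,
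and $\cS\subset\m$.

By (\ref{monomials}), $B_r$ vanishes on $P^{r+1}$. As $P$ is dense in $\m$, it vanishes on $\m^{r+1}$. In
particular, $B_0(f,g)=f(o)g$, and $H_f=B_1(f)$ depends only on $df(o)$.

\smallskip
{\it Step 2: the Leibniz identity.} Let $S,T\in\cS$ and $T'=\exp(\hbar H_S)T$. Since
$e^{T'}=e^S\rhd e^T$ lies in $U_\cS$, we have $T'\in\cS[[\hbar]]$, so that
\begin{equation}\label{stable}
H_ST\in\cS .
\end{equation}
In particular $(H_ST)(o)=0$ for all $T\in\cS$, which means that $H_S$ vanishes at $o$. The axiom of an action
reads
$$\exp(\hbar H_S)\exp(\hbar H_T)\exp(-\hbar H_S)\,=\,\exp(\hbar H_{T'}).$$
Its coefficient of $\hbar^2$ gives $[H_S,H_T]=H_{\{S,T\}}$. Now $A=\R+\cS+\m^2$, the map $H$ vanishes on
$\R+\m^2$, and $H_S$ preserves $\R+\m^2$. Hence (\ref{Leibniz}) holds on all of $A$.

\smallskip
{\it Step 3: the linearization.} Choose $S_1,\ldots,S_n\in\cS$ which form coordinates at $o$. Let
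$\psi(f)\in\widehat R$ be the Taylor series of $f$ in these coordinates, with $H_{S_i}\in R_1$ substituted for
$S_i$. This is an algebra homomorphism with $\psi_0(f)=f(o)$ and $\psi_1(f)=H_f$. Modulo $\m^{r+1}$, each
$f$ is a polynomial in the $S_i$, so (\ref{monomials}) gives
$$B_r(f)\,=\,\rho(\psi_r(f))\qquad(f\in A).$$

We claim that $\psi(T)=H_T$ for every $T\in\cS$. Let $k\geq2$ and $l\geq0$. Since $k+l\neq1+l$, formula
(\ref{monomials}) gives
$$0\,=\,B_{k+l}(T\,S_{i_1}\cdots S_{i_l})\,=\,\rho\big(\psi_k(T)\,H_{S_{i_1}}\cdots H_{S_{i_l}}\big).$$
The monomials in the $H_{S_i}$ span $\Sym(\g)$. By the definition of $I_k$, we get $\psi_k(T)=0$ in $R_k$,
which proves the claim.

Let $X\in\g$. It is of the form $H_S$ with $S\in\cS$, so $XS_i\in\cS$ by (\ref{stable}). The claim
then yields
$$\psi(XS_i)\,=\,H_{XS_i}\,=\,[X,H_{S_i}]\,=\,X\cdot\psi(S_i).$$
The maps $f\mapsto\psi(Xf)$ and $f\mapsto X\cdot\psi(f)$ are both derivations along $\psi$, and in each degree
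they depend on a finite jet of $f$. As they agree on the $S_i$, they are equal. Thus $\psi$ is a
linearization along $Z$ with $\rhd=\rhd_\psi$ and $\cS\subset\cS_\psi$. The last inclusion determines $o$ and the
$\psi(S_i)$, so $\psi$ is unique.
\end{proof}

\begin{rema}
The product $\rhd_\psi$ is self-distributive on all functions, in the coalgebra sense of \cite{CCES,ABRW}.
Equivariance of $\psi$ and $\rho$ gives $[X,L_g]=L_{Xg}$ for $X\in\g$. Exponentiating, we find
$$e^S\rhd(g\rhd h)\,=\,(e^S\rhd g)\rhd(e^S\rhd h)\qquad(S\in\cS_\psi,\ g,h\in A).$$
Now choose coordinates at $o$ from $\cS_\psi$, and write $f(x+y)=\sum f_{(1)}(x)f_{(2)}(y)$ for Taylor series.
Then
$$f\rhd(g\rhd h)\,=\,\sum(f_{(1)}\rhd g)\rhd(f_{(2)}\rhd h)\qquad(f,g,h\in A).$$
Indeed, each coefficient of this identity depends linearly on a finite jet of $f$. The identity holds for
the exponentials of linear combinations of the coordinates, and their jets span all finite jets.
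\end{rema}

\begin{rema}
To pass to the oscillatory normalization of \cite{DW}, replace $\hbar$ by $-i\hbar$ in $\rhd_\psi$ and put
$E_S=e^{\frac i\hbar S}$. Then $E_S\rhd g$ is the Lie series $\sum_kH_S^kg/k!$. Suppose that the Hamiltonian
vector fields are complete, and let $\phi_S$ be the time one flow of $H_S$. The formulas
$$E_S\rhd g\,=\,g\circ\phi_S,\qquad E_S\rhd E_T\,=\,E_{T\circ\phi_S}\qquad(S,T\in\cS_\psi)$$
then define a rack and a rack action without any formal parameter. Indeed, pull-back by $\phi_S$ acts on each
$A/\m^{k+1}$ as $\exp(H_S)$, so that $\psi(T\circ\phi_S)=e^{\ad H_S}H_T=\phi_S^*H_T$. Hence $T\circ\phi_S$ lies in
$\cS_\psi$ and has Hamiltonian vector field $\phi_S^*H_T$.
\end{rema}

\subsection{Semisimple Hamiltonian algebras}\label{semisimple_section}

\begin{prop}\label{cohomology}
A Leibniz--Poisson manifold admits a quantum rack if $H^1(\g,\Hom(\h,R_k))=0$ for all $k\geq2$.
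\end{prop}

\begin{proof}
Choose coordinates $x_i\in\m$ at $o$. The substitution $x_i\mapsto H_{x_i}$ is a homomorphism
$\psi:A\to\widehat R$ with the required $\psi_0$ and $\psi_1$. It is equivariant in degrees $0$ and $1$.

Suppose that such a $\psi$ is equivariant in degrees $<k$, where $k\geq2$. Put
$$c(X)(f)\,=\,X\cdot\psi_k(f)-\psi_k(Xf).$$
This is the lowest term of a derivation along $\psi$, so it vanishes on $\R+\m^2$. Thus $c$ takes values in
the submodule $\Hom(\h,R_k)$ of $\Hom(A,R_k)$. It is a cocycle, being the coboundary of $\psi_k$ in the larger
module. By hypothesis, it is the coboundary of some $\delta\in\Hom(\h,R_k)$.

Subtract $\delta(dx_i(o))$ from each $\psi(x_i)$. This does not affect the degrees $<k$, and it changes $\psi_k(f)$
by $-\delta(df(o))$. The new homomorphism is equivariant in degrees $\leq k$. In the limit we obtain a
linearization along $Z$, and Theorem \ref{main} applies.
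\end{proof}

For semisimple $\g$, Whitehead's lemma says that $H^1(\g,V)=0$ for every finite dimensional module $V$. Hence:

\begin{cor}\label{semisimple}
Every Leibniz--Poisson manifold with semisimple Hamiltonian algebra admits a quantum rack.
\end{cor}

\subsection{Examples}

\begin{exam}
Let $M=\h^*$ with the bracket (\ref{linear}). Taking the Taylor series at $0$ and pushing it forward along
$\h\to\g$ is a linearization along $Z$. The resulting product is the one in \cite{ABRW}, which is that of \cite{DW}
up to normalization. The space $\cS_\psi$ contains $\h$, and more generally all functions vanishing at $0$ whose Taylor series
restricts to a linear function on $Z$.

The same construction works on $\g^*\times M'$, where $M'$ is any manifold on which $\g$ acts with a fixed point
$o'$. Take the diagonal action, let $\mu:\g\oplus T^*_{o'}M'\to\g$ be the projection, and obtain $\psi$ by
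restricting functions to $\g^*\times\{o'\}$. The action on $M'$ can be arbitrarily nonlinear.
\end{exam}

\begin{exam}
Let $v\neq0$ be a vector field vanishing at $o$, and let $\tau\neq0$ be a vector in the kernel of its linear part at
$o$. Then $\{f,g\}=\tau(f)\,v(g)$ is a Leibniz--Poisson bracket, and $R=\R[t]$ with trivial action. By Theorem
\ref{main}, a quantum rack exists if and only if $v$ vanishes along a formal curve $\gamma$ with $\gamma(0)=o$ and
$\gamma'(0)=\tau$.

Take $M=\R^2$ and $\tau=\partial_x$. For $v=y^2\partial_y$ there is a quantum rack, although the bracket is
not formally linearizable. For $v=(y^2+x^{2k})\partial_y$ with $k\geq1$ there is none. Thus no finite jet of the
bracket decides the question.
\end{exam}

\begin{exam}
The cone $Z$ cannot be replaced by $\g^*$ in Theorem \ref{main}. On $\R^5$ with coordinates
$x_0,x_1,x_2,y,z$, put
$$q=x_0x_2-x_1^2,\qquad X_i=q\,y^i\,\partial_z,\qquad H_f=\sum_{i=0}^2\partial_{x_i}f(0)\,X_i .$$
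The $X_i$ commute and have no linear part, so this is a Leibniz--Poisson bracket. Here $\rho$ is
multiplicative, and $X_0X_2-X_1^2\in I_2$. The substitution $x_i\mapsto X_i$, $y\mapsto0$, $z\mapsto0$ kills all
multiples of $q$, and is therefore a linearization along $Z$. An equivariant homomorphism into
$\prod_k\Sym^k(\g)$ with the same $\psi_0$ and $\psi_1$ cannot exist. It would have to kill $X_0z=q$, whose image has
lowest term $X_0X_2-X_1^2\neq0$.
\end{exam}

\section{Obstructions to quantization}

\subsection{Weak quantum racks}

In this section $M$ is a Leibniz--Poisson manifold. We now drop the formula for the action, we allow
amplitudes depending on $\hbar$, and we no longer require the space of phases to be stable under the bracket.

\begin{defi}
A {\it weak quantum rack} is a formal product with $B_0(f,g)=f(o)g$ and $B_1=\{\,,\,\}$, together with a
subset $U\subset A[[\hbar]]$ and a space of phases $\cS$, such that
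\begin{enumerate}
\item $U$ is a rack under $\rhd$, and $\rhd$ is an action of this rack on $A[[\hbar]]$,
\item for each $S\in\cS$, the set $U$ contains an element $F_S=e^S+O(\hbar)$.
\end{enumerate}
It is {\it multiplicative} if the $F_S$ act by automorphisms of the pointwise product.
\end{defi}

By Step 1 of the proof of Theorem \ref{main}, every quantum rack is a multiplicative weak quantum rack.

Let $\mathcal E$ be the space of continuous linear operators on $A$, with the topology of pointwise convergence.
Put $\g^+=\g\oplus\R\,\id\subset\mathcal E$. A series $w=\sum_j\hbar^jw_j$ in $\mathcal E[[\hbar]]$ is a derivation of
$\rhd$ if $[w,L_f]=L_{wf}$ for all $f$, that is, if
\begin{equation}\label{derivation}
\sum_{j+k=r}[w_j,B_k(f)]\,=\,\sum_{j+k=r}B_k(w_jf)\qquad(r\geq0,\ f\in A).
\end{equation}
Linear combinations of derivations are derivations, and if $\hbar w$ is a derivation, so is $w$.

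\begin{lem}\label{logarithm}
In a weak quantum rack, we have $\cS\subset\m$. For $S\in\cS$, the series $D_S=\log L_{F_S}$ is a derivation of $\rhd$ of
the form
$$D_S\,=\,\hbar H_S+\hbar^2\big(B_2(e^S)-\tfrac12H_S^2+u_S\big)+O(\hbar^3),\qquad u_S\in\g^+ .$$
\end{lem}

\begin{proof}
Write $F=F_S=e^S+\hbar F_1+\hbar^2F_2+\cdots$. Modulo $\hbar$, the identity $L_FL_F=L_{F\rhd F}L_F$ reads
$e^{2S(o)}=e^{3S(o)}$. Hence $S(o)=0$ and $L_F=\id+O(\hbar)$.

Fix $g$ and consider
$$\Theta(f)\,=\,F\rhd(f\rhd g)-(F\rhd f)\rhd(F\rhd g).$$
This map is $\R[[\hbar]]$-linear, has continuous coefficients, and vanishes on all $F_T$ with $T\in\cS$. Its lowest
nonzero coefficient would vanish on all $e^T$, whose span is dense. Thus $\Theta=0$, and $L_F$ is an automorphism of $\rhd$.
In each order of $\hbar$, the identity $L_F^p(f\rhd g)=L_F^pf\rhd L_F^pg$ is polynomial in the integer $p$.
Differentiating it at $p=0$ shows that $D_S$ is a derivation.

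Finally, we have
$$L_F\,=\,\id+\hbar\big(H_S+F_1(o)\big)+\hbar^2\big(B_2(e^S)+H_{F_1}+F_2(o)\big)+O(\hbar^3).$$
Equation (\ref{derivation}) for $w=D_S/\hbar$, $r=0$ and $f=1$ gives $F_1(o)=0$. The formula for $D_S$ follows.
\end{proof}

\subsection{Two necessary conditions}

\begin{prop}\label{symbols}
If $M$ admits a multiplicative weak quantum rack, there is a $\g$-equivariant homomorphism of unital
algebras $\chi:A\to\prod_kR^{\rm cl}_k$ with $\chi_0(f)=f(o)$ and $\chi_1(f)=J^*H_f$. In particular, if $J$ has
Zariski dense image, then $M$ admits a quantum rack.
\end{prop}

\begin{proof}
As in Lemma \ref{logarithm}, $D_S$ is a derivation of the pointwise product, so its coefficients are vector fields.
The coefficient of $\hbar^r$ in $L_{F_S}=\exp D_S$ is therefore a differential operator of order $\leq r$ with
symbol $(J^*H_S)^r/r!$. On the other hand, this coefficient is $B_r(e^S)+\sum_{j\geq1}B_{r-j}(F_j)$.

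Orders and symbols of differential operators are expressed by iterated commutators with functions, so they pass to
pointwise limits. By induction on $r$ and density of the span of the $e^S$, every $B_r(f)$ has order $\leq r$.
Its symbol $\chi_r(f)$ of order $r$ satisfies $\chi_r(e^S)=(J^*H_S)^r/r!$. Thus $\chi=\sum\chi_r$ is
multiplicative on the span of the $e^S$, and maps this span into $\prod R^{\rm cl}_k$. Each $R_k^{\rm cl}$ is finite dimensional,
so both properties extend to $A$ by continuity.

Now take $w=D_S/\hbar$ in (\ref{derivation}). The terms with $j\geq1$ have order $<r$. Comparing symbols of order $r$
gives $H_S\cdot\chi_r(f)=\chi_r(H_Sf)$. The $H_S$ exhaust $\g$, so $\chi$ is equivariant. If $J$ has Zariski dense
image, then $R^{\rm cl}=R$, and $\chi$ is a linearization along $Z$.
\end{proof}

Without multiplicativity, an obstruction survives in degree two. Put
$$N\,=\,\{w\in\mathcal E\,|\,[w,\g]\subset\g^+\},\qquad
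\overline Q\,=\,\Sym^2(\g)\,/\,\{a\,|\,\rho(a)\in N\}.$$
The subspace $N$ contains $\g^+$ and is stable under commutators with $\g$. It is closed in $\mathcal E$, because $\g^+$ is
finite dimensional. We view the $\g$-module $\overline Q$ inside $\mathcal E/N$ by means of $\rho$. We also consider
the $\g$-module
$$K\,=\,\{f\in\m\,|\,H_f=0\},$$
which contains $\m^2$.

\begin{prop}\label{second_order}
If $M$ admits a weak quantum rack, there is a $\g$-equivariant linear map $\beta:K\to\overline Q$ such that
$\beta(fg)$ is the class of $H_fH_g$ for all $f,g\in\m$.
\end{prop}

\begin{proof}
We write $\equiv$ for congruence modulo $N$. For a derivation $w$, equation (\ref{derivation}) with $r=1$
reads $[w_0,H_f]=H_{w_0f}+(w_1f)(o)\,\id$. Hence $w_0\in N$.

Put $C(S)=B_2(e^S)-\frac12H_S^2$ for $S\in\cS$. We apply the preceding observation to the derivation
$(D_{tS}-tD_S)/\hbar^2$, and obtain $C(tS)\equiv t\,C(S)$ for all real $t$. Since $N$ is closed, we may
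differentiate at $t=0$:
$$B_2(S)\equiv C(S),\qquad B_2(S^2)\equiv H_S^2,\qquad B_2(S^k)\equiv0\quad(k\geq3).$$
By polarization, we get
\begin{equation}\label{products}
B_2(fg)\,\equiv\,\rho(H_fH_g)
\end{equation}
for $f,g\in P$. By density, (\ref{products}) holds for all $f,g\in\m$. Moreover, if $S\in\cS\cap K$, then
$D_S/\hbar^2$ is a derivation, and so $B_2(S)\equiv C(S)\equiv0$.

Define $\beta(f)$ to be the class of $B_2(f)$ in $\mathcal E/N$. Since $K=(\cS\cap K)+\m^2$, it takes values in
$\overline Q$ on $K$. For $f\in K$ we have $B_0(f)=B_1(f)=0$. Equation (\ref{derivation}) with $w=D_S/\hbar$ and $r=2$
thus becomes
$$[H_S,B_2(f)]\,=\,B_2(H_Sf)+H_{w_1f}+(w_2f)(o)\,\id\,\equiv\,B_2(H_Sf).$$
This is the equivariance of $\beta$.
\end{proof}

\subsection{Counterexamples}

\begin{exam}
Consider the bracket (\ref{R3}). Its Hamiltonian vector fields are
$$H_x=X=y\,\partial_y+(2z+y^2)\,\partial_z,\qquad H_y=Y=-y\,\partial_x,\qquad H_z=0 .$$
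They satisfy $[X,Y]=Y$. The nonzero brackets of coordinates are $\{x,y\}=y=-\{y,x\}$ and $\{x,z\}=2z+y^2$, from which
(\ref{Leibniz}) follows.

Suppose that there is a weak quantum rack. We have $z\in K$, and applying $\beta$ to $Xz=2z+y^2$ shows that
$(X-2)\beta(z)$ is the class of $Y^2$ in $\overline Q$. This class also lies in the kernel of $X-2$. Since $X$ acts
diagonalizably on $\overline Q$, the class is zero, which means $Y\circ Y\in N$. But $[X,Y\circ Y]=2\,Y\circ Y$ has order two,
so it is not in $\g^+$. Hence (\ref{R3}) has no weak quantum rack.
\end{exam}

To produce such examples for every admissible $\g$, we need a lemma on modules.

\begin{lem}\label{module}
Let $\g$ be a finite dimensional real Lie algebra which is not semisimple, and let $Q$ be a finite dimensional
$\g$-module. There is a finite dimensional module $E\supset Q$ such that every equivariant linear map from $E$ to a
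quotient module of $Q$ vanishes on $Q$.
\end{lem}

\begin{proof}
Let $\g=\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition. The radical $\mathfrak r$ is nonzero, hence so is
$\mathfrak a=\mathfrak r/[\mathfrak r,\mathfrak r]$. The quotient $\mathfrak s\ltimes\mathfrak a$ of $\g$ acts on the
space ${\rm Pol}_d$ of polynomial functions of degree $\leq d$ on $\mathfrak a$. Here $\mathfrak s$ acts through its linear
action, and $\mathfrak a$ acts by directional derivatives. Put $E=Q\otimes{\rm Pol}_d$, which contains $Q=Q\otimes1$ as a
submodule.

Choose $Y\in\mathfrak r$ with nonzero image in $\mathfrak a$, and a linear form $t$ on $\mathfrak a$ which is $1$ on this
image. Then $Y$ acts on $Q\otimes\R[t]$ as $Y_Q+d/dt$, where $Y_Q$ is its action on $Q$. For every $\nu\in\mathbb C$, the
operator $\nu+d/dt$ is surjective on $\mathbb C[t]$. Triangularizing $Y_Q$ over $\mathbb C$, we see that $Y-\lambda$ is
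surjective on $Q\otimes\mathbb C[t]$ for every $\lambda\in\mathbb C$.

Let $p$ be the characteristic polynomial of $Y_Q$. Then $p(Y)$ is surjective on $Q\otimes\R[t]$, and therefore
$Q\subset p(Y)E$ for $d$ large. Since $p(Y)$ vanishes on every quotient module of $Q$, the lemma follows.
\end{proof}

\begin{theo}\label{dichotomy}
Let $\g$ be a finite dimensional real Lie algebra, and consider all Leibniz--Poisson manifolds with Hamiltonian
algebra $\g$.
\begin{enumerate}
\item They all admit a quantum rack if and only if they all admit a multiplicative weak quantum rack,
and this happens if and only if $\g$ is semisimple.
\item They all admit a weak quantum rack if and only if $\g$ is semisimple or abelian.
\end{enumerate}
The counterexamples can be taken on vector spaces, with polynomial Hamiltonian vector fields of degree at most two.
\end{theo}

\begin{proof}
For semisimple $\g$, we use Corollary \ref{semisimple}.

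For abelian $\g$, we take the truncated product $f\rhd g=f(o)g+\hbar\{f,g\}$, a form of which appears in \cite{CCES,ABRW}. Let
$\cS=\m$, and let $U$ be the set of all $F\in A[[\hbar]]$ with $F(o)=1$. For $F\in U$, the operator
$L_F=\id+\hbar H_F$ is bijective and preserves values at $o$, so it is a bijection of $U$. For $F,G\in U$, we have
$H_{F\rhd G}=H_G+\hbar[H_F,H_G]=H_G$. Hence $L_{F\rhd G}L_F=L_GL_F=L_FL_G$, and we have a weak quantum rack.

Now suppose that $\g$ is not semisimple. Apply Lemma \ref{module} to $Q=\Sym^2(\g)$, and choose a linear complement $W$ of $Q$ in
$E$. Let $V$ be a faithful finite dimensional $\g$-module, which exists by Ado's theorem. Put
$$\h\,=\,\g\oplus W\oplus V,\qquad M\,=\,\h^*,\qquad o\,=\,0 .$$
We regard $E=\Sym^2(\g)\oplus W$ as a subspace of the algebra $\Sym(\h)$ of polynomial functions on $M$.

For $Y\in\g$, let $\widetilde Y$ be the derivation of $\Sym(\h)$ which acts on $\g$ and $V$ by their module structures, and which
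sends $w\in W$ to $Y\cdot w\in E$. It is a vector field of degree at most two which vanishes at $0$. On $E$, it acts by the given
module structure. The relation $[\widetilde Y,\widetilde Y']=\widetilde{[Y,Y']}$ therefore holds on generators, and we have a
faithful action of $\g$ on $M$. The projection $\mu:\h\to\g$ is equivariant for the linear part of this action.
Thus $H_f=\widetilde{\mu(df(0))}$ is a Leibniz--Poisson bracket with Hamiltonian algebra $\g$. Note that $E$ is a submodule of $K$.

Suppose that $M$ has a multiplicative weak quantum rack. By Proposition \ref{symbols}, $\chi_2$ restricts to an equivariant map
$E\to R_2^{\rm cl}$ which extends the quotient map $Q\to R_2^{\rm cl}$. Lemma \ref{module} forces $R_2^{\rm cl}=0$. This is
impossible, since $(J^*\widetilde Y)^2\neq0$ for $Y\neq0$. This proves (1).

Suppose finally that $M$ has a weak quantum rack. In the same way, Proposition \ref{second_order} and Lemma
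\ref{module} force $\overline Q=0$. For all $Y,Y'\in\g$, the operator $[\widetilde Y',\widetilde Y\circ\widetilde Y]$ then lies in
$\g^+$. Its symbol of order two is $2\,(J^*\widetilde{[Y',Y]})(J^*\widetilde Y)$, and this must vanish. Both factors are polynomials
on $T^*M$, and the action is faithful, so $[Y',Y]=0$. Hence $\g$ is abelian, which proves (2).
\end{proof}

\begin{rema}
The example (\ref{R3}) has the smallest possible dimension. Let $\dim M\leq2$. If $\g$ is abelian, there is a weak quantum
rack by Theorem \ref{dichotomy}. Otherwise $\h=\g$ is the two dimensional nonabelian Lie algebra, with linear parts
$X=y\partial_y$ and $Y=-y\partial_x$. The action is then locally free at some point, so $\Hom(\h,R_k)$ is the module of homogeneous
polynomial vector fields of degree $k$.

Its cohomology is computed by the cochains of weight zero under $X$. This shows that $H^1$ is the sum of the kernel and the
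cokernel of
$$[Y,-]\,:\,\langle x^k\partial_x,\ x^{k-1}y\,\partial_y\rangle\,\longrightarrow\,
\langle x^{k-1}y\,\partial_x,\ x^{k-2}y^2\partial_y\rangle .$$
The matrix of this map is triangular with diagonal entries $-k$ and $-(k-1)$. It is invertible for $k\geq2$, and Proposition
\ref{cohomology} provides a quantum rack.
\end{rema}

\subsection{Summary: the integration problem}

For a Leibniz--Poisson manifold, the answer to the question of \cite{DW} is as follows.
\begin{itemize}
\item A rack of exponential functions acting on all functions always exists, if one does not ask that it come from a bilinear
product (Lemma \ref{Bass}).
\item A bilinear product with the formulas of \cite{DW} exists exactly when the bracket is linearizable along $Z$
(Theorem \ref{main}). The Hamiltonian algebra alone guarantees this exactly when it is semisimple.
\item If the formulas are dropped, the only further Hamiltonian algebras which guarantee a bilinear product are the abelian
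ones (Theorem \ref{dichotomy}).
\end{itemize}
For an individual bracket, we have an exact criterion for weak quantum racks only in the multiplicative case with $J$ of Zariski
dense image. In the other cases, Propositions \ref{symbols} and \ref{second_order} give necessary conditions, and we do not claim
that they are sufficient.

\end{document}
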